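\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{clique}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The $k$-server problem without its history:\\ Near-optimal competitive ratios with bounded memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The work function algorithm (WFA) was recently shown to be $k$-competitive on every metric space, which settles the $k$-server conjecture. However, WFA consults every request it has ever received, so its memory and its time per request grow without bound. On general metrics, the best published ratio for an algorithm whose memory depends only on $k$ is $2k^4$, and that algorithm is randomized.

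We show that almost all of the history can be forgotten. We give a deterministic algorithm that is $O(k\log k)$-competitive on every metric space, stores $O(k^5\log k)$ points, and uses memory and time per request that depend only on $k$. No deterministic algorithm can improve on this ratio by more than a factor $O(\log k)$, whatever its resources. We also show that the ratio $k+\eps$ can be achieved by storing $O(k^4\eps^{-1}\log(kt/\eps))$ points after $t$ requests. In this bound, $t$ may be replaced by the aspect ratio of the space.

Both algorithms run WFA exactly, but in a different metric, in which forgetting a point stretches its distances to future requests. The main step is an online rule for choosing what to forget, under which no offline solution is stretched by much.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse, McGeoch and Sleator~\cite{MMS88}, an algorithm controls $k$ servers in a metric space. Requests for points arrive one at a time. Before it sees the next request, the algorithm has to bring a server to the current one, and it pays the distance moved. No deterministic online algorithm is better than $k$-competitive on a space with more than $k$ points~\cite{MMS88}, and the $k$-server conjecture asserted that this bound can always be met.

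Most progress on the conjecture came through the \emph{work function algorithm (WFA)}~\cite{CL92}. Koutsoupias and Papadimitriou~\cite{KP95} proved that it is $(2k-1)$-competitive. Coester and Koutsoupias~\cite{CK21} found one potential function that gives the ratio $k$ in all special cases then known for WFA and in several new ones. Finally, Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ26} proved that WFA is $k$-competitive on every metric space.

These results say what can be done by an algorithm that never forgets. To serve a request, WFA solves an offline problem on the entire past. Implementations have become faster~\cite{RS22}, but their time and memory still grow with the number of requests. Colussi~\cite{Col13} showed that WFA can occasionally be restarted, after a number of requests that depends on the metric space. It has long been asked how competitive an algorithm can be if it may spend only a constant amount of time and memory per request (see, e.g., \cite{CL91b,RS94}). The published answers that we know of include the following:
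\begin{itemize}
\item On the line and on trees, Double Coverage is $k$-competitive~\cite{CKPV91,CL91a}.
\item For $k=2$, there are deterministic algorithms with ratios $10$~\cite{IR91} and $4$~\cite{CL91b}.
\item On general metrics, the randomized Harmonic algorithm is $O(2^k\log k)$-competitive~\cite{BG00}. Huang~\cite{Hua26} recently improved this to $2k^4$. Its ratio is at least $k(k+1)/2$~\cite{RS94}.
\end{itemize}

\subsection{Our contribution}

We show that bounded memory costs at most a logarithmic factor, and that logarithmic memory costs almost nothing.
\begin{enumerate}[(a)]
\item We give a deterministic algorithm that is $O(k\log k)$-competitive on every metric space and stores $O(k^5\log k)$ points (Theorem~\ref{thm:constant}). It uses $2^{O(k\log k)}$ registers and operations per request. None of these bounds depends on the number of requests or on the size or aspect ratio of the space.
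\item For every $\eps\in(0,1]$, we give a deterministic $(k+\eps)$-competitive algorithm that stores
\[
O\Big(\frac{k^4}{\eps}\log\frac{k\min\{t,\Delta\}}{\eps}\Big)
\]
points after $t$ requests, where $\Delta$ is the aspect ratio (Theorem~\ref{thm:log}). For fixed $k$ and $\eps$, its time per request is polylogarithmic in $\min\{t,\Delta\}$.
\item Both results follow from an online embedding of the requests into a graph of small pathwidth. The embedding never shrinks a distance. With width polynomial in $k$, it increases the cost of the offline solution by a factor $O(\log k)$, plus a small fraction of the online cost. We use the theorem of~\cite{CKZ26} only as a black box.
\end{enumerate}
Two limitations should be stated at the outset. We do not know whether the factor $\log k$ in (a) is necessary. Moreover, although the number of stored points is polynomial in $k$, our algorithms keep one number for each configuration of these points, so their running time is exponential in $k$.

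Some of our tools have well-known ancestors. Letting a stored point age until its age pays for its removal is in the spirit of the GreedyDual algorithm for weighted paging~\cite{You94}. Our rule for thinning out old points is a variant of the histograms used for sliding windows~\cite{DGIM02,BO07}. The analysis uses the covering argument behind the Hardy--Littlewood maximal inequality.

\subsection{Overview}

Section~\ref{sec:prelim} fixes the model and recalls WFA. In Section~\ref{sec:stretch} we define the stretched metric and show that WFA can be run in it using only the stored points. Section~\ref{sec:marks} describes the data structure that selects these points. We prove the bound $k+\eps$ in Section~\ref{sec:log} and the bound $O(k\log k)$ in Section~\ref{sec:constant}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Throughout, $k\ge2$ and logarithms are to base $2$. The distance function is $d$. The \emph{aspect ratio} $\Delta\le\infty$ is the diameter divided by the infimum of the positive distances. A \emph{configuration} is a multiset of $k$ points. We write $X-x+y$ for the configuration obtained from $X$ by replacing one copy of $x$ by $y$, and $d(X,Y)$ for the cost of a minimum matching between $X$ and $Y$. The sum of the pairwise distances in $X$ is $\cl(X)$.

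\paragraph{The $k$-server problem.}
The servers start in configuration $C_0$, and request $r_t$ is served in \emph{step} $t=1,\dots,T$. We regard the initial positions and the requests as $k+T$ distinct points, some of which may be at distance $0$. Let $V_t=C_0\cup\{r_1,\dots,r_t\}$ and $V=V_T$. A solution is \emph{lazy} if in each step $t$ exactly one server moves, possibly by distance $0$, and it moves to $r_t$. There is always a lazy optimal solution. We denote its cost by $\OPT$ and the cost of the online algorithm by $\ALG$. The algorithm is $\rho$-competitive if $\ALG\le\rho\cdot\OPT+c$, where $c$ does not depend on the requests.

Our algorithms are lazy. We write $x_i(t)$ for the position of online server $i$ after step $t$, and $C_t$ for the online configuration. The online cost of the first $t$ steps is denoted by $\tau_t$. It will serve as a \emph{clock}, and we will often use that
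\begin{equation}\label{eq:clock}
d(x_i(s),x_i(t))\le\tau_t-\tau_s\qquad\text{for } s\le t.
\end{equation}

\paragraph{Memory.}
An algorithm may store points that it has seen. It learns about the metric only by asking for distances between stored points and the current request. It also has registers holding numbers. A distance query, an arithmetic operation or a comparison counts as one operation.

\paragraph{The work function algorithm.}
The work function value $w_t(X)$ is the least cost of starting in $C_0$, serving $r_1,\dots,r_t$ and ending in $X$. It is standard that $|w_t(X)-w_t(Y)|\le d(X,Y)$, that $w_0(X)=d(C_0,X)$, and that
\begin{equation}\label{eq:recurrence}
w_t(X)=\min_{x\in X}\big[w_{t-1}(X-x+r_t)+d(x,r_t)\big].
\end{equation}
WFA serves $r_t$ from a point $x\in C_{t-1}$ that attains the minimum in~\eqref{eq:recurrence} for $X=C_{t-1}$.

\begin{theorem}[Coester, Koutsoupias and Zbysi\'nski~{\cite{CKZ26}}]\label{thm:ckz}
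On every metric space and for every finite request sequence, the cost of WFA is at most $k\cdot\OPT+\cl(C_0)$.
\end{theorem}

The theorem also applies to pseudometrics, by identifying points at distance $0$.

\section{The stretched metric}\label{sec:stretch}

\subsection{Definition}

Let $P_t$ be the set of points stored after step $t$, and let $Q_t=P_{t-1}\cup\{r_t\}$ be the set of points known during step $t$. Initially $P_0=Q_0=C_0$. A \emph{memory rule} is any online way of choosing these sets such that
\[
C_t\subseteq P_t\subseteq Q_t .
\]
Given a run of the algorithm, define a graph $H$ on $V$. Two points $x,y$ are joined by an edge of length $d(x,y)$ if they lie in a common set $Q_t$. The \emph{stretched metric} $d'$ is the shortest-path distance in $H$. Let $\OPT'$ be the optimal cost of serving the requests in $(V,d')$.

One can think of $d'$ as follows. An offline server may only wait at stored points, and it has to step aside when its point is about to be forgotten.

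\begin{lemma}\label{lem:separator}
We have $d'\ge d$, with equality on each $Q_t$. Every path in $H$ from $V_t$ to $V\setminus V_t$ contains a point of $P_t$.
\end{lemma}
\begin{proof}
The first statement follows from the triangle inequality for $d$. A path from $V_t$ to $V\setminus V_t$ has an edge between some $x\in V_t$ and some $y\notin V_t$. Both lie in a set $Q_u$ with $u>t$, so $x\in P_{u-1}$. A forgotten point is never stored again, and hence $x\in P_t$.
\end{proof}

\subsection{Running WFA in the stretched metric}

The algorithm keeps a table $W_t$ with one entry for each configuration in $P_t$. It starts with $W_0(X)=d(C_0,X)$ and handles the request $r=r_t$ as follows.
\begin{enumerate}
\item Extend $W_{t-1}$ to the configurations $X$ in $Q_t$ that contain $r$, in increasing order of the number of copies of $r$, by
\begin{equation}\label{eq:extend}
W_{t-1}(X)=\min_{p\in P_{t-1}}\big[W_{t-1}(X-r+p)+d(p,r)\big].
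\end{equation}
\item For each configuration $X$ in $Q_t$, set $W_t(X)=\min_{x\in X}\big[W_{t-1}(X-x+r)+d(x,r)\big]$.
\item Serve $r$ from a point $x\in C_{t-1}$ that attains this minimum for $X=C_{t-1}$.
\item Choose $P_t$ by the memory rule, and discard all entries that involve a point outside $P_t$.
\end{enumerate}
If $|Q_t|\le m$, the table has at most $m^k$ entries and its update takes $(km)^{O(k)}$ operations. The algorithm never computes $d'$.

\begin{lemma}\label{lem:wfa}
For every memory rule, $\ALG\le k\cdot\OPT'+\cl(C_0)$.
\end{lemma}
\begin{proof}
Fix the request sequence. This determines the run of the algorithm and hence $d'$. Let $w'_t$ be the work function of the same requests in $(V,d')$. We show by induction that $W_t=w'_t$ on all configurations in $Q_t$. This holds for $t=0$ because $d'=d$ on $Q_0$.

For the induction step, we first check that $w'_{t-1}$ satisfies~\eqref{eq:extend}. The direction ``$\le$'' holds because $w'_{t-1}$ is $1$-Lipschitz and $d'(p,r)=d(p,r)$. For the other direction, note that $w'_{t-1}(X)$ is attained by serving the first $t-1$ requests lazily and then moving to $X$ along a minimum matching. In this last move, some server travels from a point of $V_{t-1}$ to $r$ along a shortest path of $H$. By Lemma~\ref{lem:separator}, the path visits some $p\in P_{t-1}$. Stopping the server at $p$ gives $w'_{t-1}(X-r+p)\le w'_{t-1}(X)-d(p,r)$, as required.

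Thus the extended table equals $w'_{t-1}$. Since $d'=d$ on $Q_t$, the second part of the update is the recurrence~\eqref{eq:recurrence} for $d'$, which completes the induction.

It follows that the algorithm makes the moves of WFA in $(V,d')$. Each move stays within some $Q_t$, so it costs the same in $d$ and $d'$. Now apply Theorem~\ref{thm:ckz} to $(V,d')$.
\end{proof}

\subsection{Trips}

It remains to find memory rules for which $\OPT'$ is not much larger than $\OPT$. For the rest of the paper, fix a lazy optimal solution in the original metric. For an offline server $a$, let $a(t)$ be its position after step $t$ and let $\OPT_a$ be the distance it travels.

A \emph{trip} of $a$ is a pair of steps $s<t$ such that $a$ serves $r_t$ and $s$ is the previous step in which it served a request, or $s=0$ if there is none. The trip leads from its \emph{origin} $y=a(s)$ to $r_t$. Its \emph{duration} is $\ell=\tau_t-\tau_s$, and its \emph{excess} is $d'(y,r_t)-d(y,r_t)$. Using the same assignment of servers to requests in $(V,d')$ shows that
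\begin{equation}\label{eq:excess}
\OPT'\le\OPT+\text{total excess of all trips}.
\end{equation}
For a fixed offline server, the clock intervals $[\tau_s,\tau_t]$ of its trips have disjoint interiors. In particular, their durations sum to at most $\ALG$.

The origin of a trip is either an initial position or the request $r_s$. In both cases there is an online server $i$ with $x_i(s)=y$. We call $i$ the \emph{host} of the trip.

Lemma~\ref{lem:wfa} and~\eqref{eq:excess} tell us how much excess we can afford. If each of the $k$ offline servers is charged $1/(2k^2)$ per unit of the clock, the bound on $\ALG$ grows by $\ALG/2$, and this can be absorbed. Any further excess has to be charged to the offline cost.

\section{Marks}\label{sec:marks}

Our memory rules store selected past positions of the online servers. They are organized in \emph{lists}. A list belongs to one online server $i$. It has a \emph{speed} $v$, where $1/v$ is a positive integer, and integer \emph{capacities} $1\le N_0\le N_1\le\dots$, one for each step.

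An element of the list is a \emph{mark} $(p,b,c)$. Here $p=x_i(u)$ and $b=\tau_u$, where $u$ is the step in which the mark was created. We call $b$ its \emph{birth} and, after step $t$, we call $\tau_t-b$ its \emph{age}. The number $c\le b$ is the earliest birth among this mark and those merged into it. Marks are ordered by creation. Initially the list contains only $(x_i(0),0,0)$.

After each request $r_t$ has been served, by whichever server, the list is updated as follows.
\begin{description}
\item[Release:] Delete every mark $(p,b,c)$ with $d(p,x_i(t))\le v(\tau_t-b)$.
\item[Merge:] As long as there are two consecutive marks, an older one $(p,b,c)$ and a younger one $(p',b',c')$, with $b'-c\le v(\tau_t-b')$, replace them by the single mark $(p',b',c)$.
\item[Create:] If fewer than $N_t$ marks remain, append $(x_i(t),\tau_t,\tau_t)$.
\end{description}
The set $P_t$ consists of $C_t$ and the points of all marks in all lists. This is a valid memory rule.

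Intuitively, a mark is released once it could have caught up with its server by moving at speed $v$. The marks that remain record periods during which the server moved away faster than that.

Two invariants are immediate from the rules. After step $t$, every mark satisfies
\begin{equation}\label{eq:width}
b-c\le v(\tau_t-b).
\end{equation}
Moreover, the intervals $[c,b]$ are ordered like the marks: the value $c$ of a mark is at least the birth of any older mark in the list.

\begin{lemma}[Spacing lemma]\label{lem:spacing}
After step $t$, let $\alpha_1\le\alpha_2\le\dots$ be the positive ages in the list.
\begin{enumerate}[(i)]
\item A mark at $p$ of age $\alpha>0$ satisfies $v\alpha<d(p,x_i(t))\le\alpha$.
\item We have $\alpha_{j+2/v}>2\alpha_j$ whenever both are defined.
\item If no mark has age $0$, then the list contains $N_t$ marks.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:clock}, any old mark of age $0$ is released. So the marks of positive age are exactly those that remain after the merge phase. Now (i) follows from the release rule and~\eqref{eq:clock}, and (iii) follows from the creation rule.

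For (ii), take three consecutive marks of positive age, with births $b''\le b\le b'$, and let $c$ belong to the middle one. The two younger marks were not merged, so $b''\le c<b'-v(\tau_t-b')$. Hence $\tau_t-b''>(1+v)(\tau_t-b')$, that is, $\alpha_{j+2}>(1+v)\alpha_j$. The claim follows because $(1+v)^{1/v}\ge2$.
\end{proof}

The next lemma shows that a single young mark protects a trip for its whole duration. The reason is that a released mark makes room for its own replacement.

\begin{lemma}[Routing lemma]\label{lem:routing}
Consider a trip $(s,t)$ of duration $\ell$. Suppose that after step $s$, a list of its host with speed $v$ contains a mark of age $\alpha$. Then the excess of the trip is at most $6\alpha+4v\ell$.
\end{lemma}
\begin{proof}
Let $i$ be the host and $y=x_i(s)$ the origin. We construct a walk in $H$. It first goes from $y$ to the given mark, which costs at most $\alpha$ by~\eqref{eq:clock}. During steps $s+1,\dots,t-1$, it stays with its current mark, with two exceptions.
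\begin{itemize}
\item If the mark is merged into a younger one, the walk moves to the younger mark.
\item If the mark is released in step $u$, then fewer than $N_{u-1}\le N_u$ marks remain, so a mark is created at $x_i(u)$. The walk moves there.
\end{itemize}
Every move in step $u$ is between points of $Q_u$, so this is a walk in $H$. It ends at a point $q\in P_{t-1}$.

Split the walk after its first move into phases, each ending with a release or at step $t-1$. Consider a phase that starts on a mark of birth $b_0$ and ends in step $u$, and let $(p,b,c)$ be its last mark. Merging only enlarges the interval $[c,b]$ of the current mark, so $c\le b_0\le b$. By~\eqref{eq:clock}, each merge move costs at most the increase in birth. By~\eqref{eq:width}, the merge moves of the phase therefore cost at most
\[
b-b_0\le b-c\le v(\tau_u-b)\le v(\tau_u-b_0).
\]
The release move, if there is one, costs at most $v(\tau_u-b)\le v(\tau_u-b_0)$ as well. The next phase starts on a mark of birth $\tau_u$, and the first phase starts on one of birth $\tau_s-\alpha$. So the bounds telescope, and the walk has length
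\[
\Lambda\le\alpha+2v(\alpha+\ell)\le3\alpha+2v\ell .
\]
Finally, $q$ and $r_t$ both lie in $Q_t$, and $d(q,r_t)\le\Lambda+d(y,r_t)$. Hence $d'(y,r_t)\le 2\Lambda+d(y,r_t)$.
\end{proof}

\section{Logarithmic memory}\label{sec:log}

If the capacity may grow logarithmically, one slow list per server suffices.

\begin{theorem}\label{thm:log}
For every $\eps\in(0,1]$, there is a deterministic online algorithm with
\[
\ALG\le(k+\eps)\cdot\OPT+2\cl(C_0)
\]
on every metric space. After $t\ge1$ requests, it stores $m=O\big(k^4\eps^{-1}\log(k\min\{t,\Delta\}/\eps)\big)$ points and uses $(km)^{O(k)}$ registers and operations per request.
\end{theorem}
\begin{proof}
Give each online server one list, with
\[
\frac1v=\Big\lceil\frac{16k^3}{\eps}\Big\rceil,\qquad N_t=\frac{2h_t}{v}+1,\qquad\text{where } h_t=\Big\lceil\log\frac{(t+1)^2}{v}\Big\rceil .
\]
The capacities give the bound on $m$ in terms of $t$. By Lemma~\ref{lem:spacing}(i), every positive age lies between the infimum of the positive distances and $1/v$ times the diameter. By Lemma~\ref{lem:spacing}(ii), a list therefore contains $O(v^{-1}\log(\Delta/v))$ marks. This gives the bound in terms of $\Delta$.

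Consider a trip $(s,t)$, and let $\alpha$ be the smallest age in the list of its host after step $s$. If $s=0$, then $\alpha=0$. If $\alpha>0$, the list contains $N_s$ marks, all of age at most $\ALG$, and Lemma~\ref{lem:spacing}(ii) gives
\[
\alpha\le2^{-h_s}\ALG\le\frac{v\cdot\ALG}{(s+1)^2}.
\]
Each step $s\ge1$ starts at most one trip, and the durations of all trips sum to at most $k\cdot\ALG$. By the routing lemma, the total excess is at most
\[
6v\cdot\ALG\sum_{s\ge1}\frac1{(s+1)^2}+4vk\cdot\ALG\le8vk\cdot\ALG .
\]
Lemma~\ref{lem:wfa} and~\eqref{eq:excess} now yield
\[
\ALG\le k\cdot\OPT+\frac{\eps}{2k}\ALG+\cl(C_0).
\]
The theorem follows because $(1-\frac{\eps}{2k})^{-1}\le1+\frac\eps k\le2$.
\end{proof}

\section{Constant memory}\label{sec:constant}

With a fixed capacity, one slow list is not enough. A server that travels along a straight line leaves marks at every scale of age. Its list fills up, and trips that start later may find no young mark. We therefore add lists of higher speeds, and let each trip use the slowest list that works for it. Set
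\[
L=\lceil\log(40k^2)\rceil\qquad\text{and}\qquad n=1280\,Lk^2 .
\]
Each online server gets one list for each speed $v\in\{1,\frac12,\dots,2^{-L}\}$, with constant capacity $2(L+n)/v$. The number of stored points is at most $k+4k(L+n)2^L=O(k^5\log k)$.

Consider a trip $(s,t)$ of duration $\ell$. We call the speed $v$ \emph{available} for the trip if, after step $s$, the list of its host with speed $v$ contains a mark of age at most $v\ell$. Otherwise we call $v$ \emph{blocked}. By the routing lemma,
\begin{equation}\label{eq:available}
\text{a trip for which $v$ is available has excess at most } 10v\ell .
\end{equation}
Speed $1$ is always available, since by Lemma~\ref{lem:spacing}(i) a list of speed $1$ has no mark of positive age.

The analysis has three steps:
\begin{enumerate}
\item If $v$ is blocked, then the host has recently moved faster than $v$ at $n$ different time scales.
\item Then either the offline server has also moved fast, or the host has closed in on it at all $n$ scales. The first case can be charged to the offline cost, and the second is rare.
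\item Summing over the speeds loses a factor $L=O(\log k)$.
\end{enumerate}

\subsection*{Step 1: A blocked speed has many witnesses}

\begin{lemma}\label{lem:witness}
Suppose that $v$ is blocked for a trip $(s,t)$ with origin $y$, host $i$ and duration $\ell$. Then there are $n$ steps $u<s$, called \emph{witnesses}, such that the numbers $\alpha=\tau_s-\tau_u$ lie in pairwise distinct intervals $[2^j,2^{j+1})$, $j\in\mathbb Z$, and satisfy
\[
\alpha>\ell\qquad\text{and}\qquad d(x_i(u),y)>v\alpha .
\]
\end{lemma}
\begin{proof}
All ages in the list exceed $v\ell\ge0$. By Lemma~\ref{lem:spacing}(iii), the list contains $2(L+n)/v$ marks. Let their ages be $\alpha_1\le\alpha_2\le\dots$, and select the marks with indices $1+2h/v$ for $h=L,\dots,L+n-1$. By Lemma~\ref{lem:spacing}(ii), the selected ages exceed $2^Lv\ell\ge\ell$, and each is more than twice the previous one. We take the steps in which these marks were created. The bound on the distance is Lemma~\ref{lem:spacing}(i), because $y=x_i(s)$.
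\end{proof}

\subsection*{Step 2: A speed is blocked only for a short time}

\begin{lemma}\label{lem:blocked}
For every offline server $a$ and every speed $v$, the trips of $a$ for which $v$ is blocked have total duration at most
\[
\frac{8\,\OPT_a}{v}+\frac{16\,(\ALG+k\cdot\OPT_a)}{nv}.
\]
\end{lemma}
\begin{proof}
Let $D_i(u)=d(x_i(u),a(u))$. Consider such a trip $(s,t)$ with host $i$, and a witness $u$ with $\alpha=\tau_s-\tau_u$. The origin is $a(s)$, so the triangle inequality gives
\[
D_i(u)+d(a(u),a(s))>v\alpha .
\]
We say that the trip is of \emph{type 1} if $d(a(u),a(s))>v\alpha/2$ for at least one of its witnesses. Otherwise it is of \emph{type 2}, and $D_i(u)>v\alpha/2$ for all $n$ witnesses. Since $\ell<\alpha$, every witness satisfies
\begin{equation}\label{eq:contain}
[\tau_s,\tau_t]\subseteq[\tau_u,\tau_u+2\alpha].
\end{equation}

\paragraph{Type 1.}
Define a measure $\nu$ on the real line by placing mass $d(a(q-1),a(q))$ at $\tau_q$ for each step $q$. Its total mass is $\OPT_a$. For each trip of type 1, pick a witness with $d(a(u),a(s))>v\alpha/2$ and let $I=[\tau_u,\tau_u+2\alpha]$. Then $\nu(I)>v|I|/4$.

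Among these finitely many intervals, choose a minimal subfamily with the same union. It covers no point more than twice, because among three intervals with a common point, one is contained in the union of the other two. Hence the union has length at most
\[
\sum_I|I|\le\frac4v\sum_I\nu(I)\le\frac{8\,\OPT_a}{v},
\]
where the sums range over the subfamily. By~\eqref{eq:contain}, the union contains the clock intervals of all trips of type 1. These have disjoint interiors, so their total duration is at most $8\,\OPT_a/v$.

\paragraph{Type 2.}
For $j\in\mathbb Z$, let $B_j=[v2^{j-2},v2^{j-1}]$. If $D_i$ decreases in step $q$, let $\delta_{i,j}(q)$ be the length of $B_j\cap[D_i(q),D_i(q-1)]$. Otherwise let $\delta_{i,j}(q)=0$. The intervals $B_j$ have disjoint interiors, and $D_i$ changes by at most the distance moved by $i$ and $a$. Therefore
\begin{equation}\label{eq:variation}
\sum_{i,j,q}\delta_{i,j}(q)\le\ALG+k\cdot\OPT_a .
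\end{equation}
Define a nonnegative function on the real line by
\[
g(z)=\sum_{i,j,q}\frac{\delta_{i,j}(q)}{v2^{j-2}}\cdot\mathbf 1\big[\tau_q\le z\le\tau_q+2^{j+2}\big].
\]
By~\eqref{eq:variation}, its integral is at most $16(\ALG+k\cdot\OPT_a)/v$. It thus suffices to show that $g\ge n$ on the clock interval of every trip of type 2.

Take such a trip, with host $i$, and a witness $u$ with $\alpha\in[2^j,2^{j+1})$. We have $D_i(u)>v2^{j-1}$ and $D_i(s)=0$. So $D_i$ descends through all of $B_j$ between steps $u$ and $s$, and
\[
\sum_{u<q\le s}\delta_{i,j}(q)\ge v2^{j-2}.
\]
For each of these steps $q$ and each $z\in[\tau_s,\tau_t]$, the inclusion~\eqref{eq:contain} gives $\tau_q\le z\le\tau_u+2\alpha\le\tau_q+2^{j+2}$. Hence the terms with this pair $(i,j)$ contribute at least $1$ to $g(z)$. The $n$ witnesses have distinct values of $j$, so $g(z)\ge n$.
\end{proof}

\subsection*{Step 3: Summing over the speeds}

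\begin{lemma}\label{lem:stretch}
We have $\OPT'\le(160L+2)\cdot\OPT+\ALG/(2k)$.
\end{lemma}
\begin{proof}
Fix an offline server $a$, and apply~\eqref{eq:available} to each of its trips with the slowest available speed. If this speed is $2^{-L}$, the excess is at most $10\cdot2^{-L}\ell$. Otherwise it equals $2v$ for some blocked speed $v\in\{\frac12,\dots,2^{-L}\}$, and the excess is at most $20v\ell$. By Lemma~\ref{lem:blocked}, the total excess of the trips of $a$ is at most
\[
10\cdot2^{-L}\ALG+L\Big(160\,\OPT_a+\frac{320}{n}(\ALG+k\cdot\OPT_a)\Big).
\]
We chose $L$ and $n$ so that $10\cdot2^{-L}\le1/(4k^2)$ and $320L/n=1/(4k^2)$. The expression is therefore at most $(160L+1)\,\OPT_a+\ALG/(2k^2)$. Summing over the $k$ offline servers and using~\eqref{eq:excess} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:constant}
There is a deterministic online algorithm with
\[
\ALG\le O(k\log k)\cdot\OPT+2\cl(C_0)
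\]
on every metric space. It stores $O(k^5\log k)$ points and uses $2^{O(k\log k)}$ registers and operations per request.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:wfa} and~\ref{lem:stretch},
\[
\ALG\le k(160L+2)\cdot\OPT+\tfrac12\ALG+\cl(C_0),
\]
so the competitive ratio is at most $2k(160L+2)$. The table on $m=O(k^5\log k)$ points takes $(km)^{O(k)}=2^{O(k\log k)}$ registers and operations. Maintaining the lists takes a number of operations polynomial in $m$.
\end{proof}

We remark that the algorithm does not hide the history in long numbers. Suppose that all distances are integers of size at most $D$. Instead of $b$ and $c$, we can store their differences from the current clock, which are integers of size $O(k^2D)$ by Lemma~\ref{lem:spacing}(i) and~\eqref{eq:width}. After subtracting the smallest table entry from all entries, these are integers between $0$ and $kD$. So $O(\log(kD))$ bits per register suffice.

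\section{Conclusion}

The competitiveness of WFA depends on very little of what it remembers. Logarithmically many past requests suffice for the ratio $k+\eps$, and a number polynomial in $k$ suffices for the ratio $O(k\log k)$. The bounds on $\OPT'$ in Sections~\ref{sec:log} and~\ref{sec:constant} use nothing about WFA except that it is lazy, so the same memory rules can be attached to other server algorithms.

The factor $\log k$ enters in one place: in Lemma~\ref{lem:stretch}, the movement of an offline server is charged once for each speed. Our analysis keeps the offline assignment of servers to requests fixed, and our memory rule never looks at the work function. Dropping these two restrictions seems the most promising way to reach the ratio $O(k)$ with constant memory. We do not know whether the exact ratio $k$ can be reached.

The other open problem is the size of the table. Can the work function on the stored points be represented, exactly or approximately, in space polynomial in $k$ and updated in polynomial time?

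\begin{thebibliography}{CKPV91}

\bibitem[BG00]{BG00}
Yair Bartal and Eddie Grove.
\newblock The harmonic $k$-server algorithm is competitive.
\newblock {\em J. ACM}, 47(1), 2000.

\bibitem[BO07]{BO07}
Vladimir Braverman and Rafail Ostrovsky.
\newblock Smooth histograms for sliding windows.
\newblock In {\em FOCS}, 2007.

\bibitem[CK21]{CK21}
Christian Coester and Elias Koutsoupias.
\newblock Towards the $k$-server conjecture: A unifying potential, pushing the frontier to the circle.
\newblock In {\em ICALP}, 2021. arXiv:2102.10474.

\bibitem[CKPV91]{CKPV91}
Marek Chrobak, Howard Karloff, Tom Payne, and Sundar Vishwanathan.
\newblock New results on server problems.
\newblock {\em SIAM J. Discrete Math.}, 4(2), 1991.

\bibitem[CKZ26]{CKZ26}
Christian Coester, Elias Koutsoupias, and Marek Zbysi\'nski.
\newblock The $k$-server conjecture is true.
\newblock arXiv:2609.15979, 2026.

\bibitem[CL91a]{CL91a}
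Marek Chrobak and Lawrence~L. Larmore.
\newblock An optimal on-line algorithm for $k$ servers on trees.
\newblock {\em SIAM J. Comput.}, 20(1), 1991.

\bibitem[CL91b]{CL91b}
Marek Chrobak and Lawrence~L. Larmore.
\newblock On fast algorithms for two servers.
\newblock {\em J. Algorithms}, 12(4), 1991.

\bibitem[CL92]{CL92}
Marek Chrobak and Lawrence~L. Larmore.
\newblock The server problem and on-line games.
\newblock In {\em On-line Algorithms}, volume~7 of {\em DIMACS Series in Discrete Mathematics and Theoretical Computer Science}, 1992.

\bibitem[Col13]{Col13}
Livio Colussi.
\newblock Work function algorithm can forget history without losing competitiveness.
\newblock arXiv preprint, 2013.

\bibitem[DGIM02]{DGIM02}
Mayur Datar, Aristides Gionis, Piotr Indyk, and Rajeev Motwani.
\newblock Maintaining stream statistics over sliding windows.
\newblock {\em SIAM J. Comput.}, 31(6), 2002.

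\bibitem[Hua26]{Hua26}
Yichen Huang.
\newblock The Harmonic online $k$-server algorithm is poly$(k)$-competitive.
\newblock arXiv:2611.05669, 2026.

\bibitem[IR91]{IR91}
Sandy Irani and Ronitt Rubinfeld.
\newblock A competitive 2-server algorithm.
\newblock {\em Inf. Process. Lett.}, 39(2), 1991.

\bibitem[KP95]{KP95}
Elias Koutsoupias and Christos~H. Papadimitriou.
\newblock On the $k$-server conjecture.
\newblock {\em J. ACM}, 42(5), 1995.

\bibitem[MMS88]{MMS88}
Mark~S. Manasse, Lyle~A. McGeoch, and Daniel~D. Sleator.
\newblock Competitive algorithms for on-line problems.
\newblock In {\em STOC}, 1988.

\bibitem[RS94]{RS94}
Prabhakar Raghavan and Marc Snir.
\newblock Memory versus randomization in on-line algorithms.
\newblock {\em IBM J. Res. Dev.}, 38(6), 1994.

\bibitem[RS22]{RS22}
Sharath Raghvendra and Rachita Sowle.
\newblock A scalable work function algorithm for the $k$-server problem.
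\newblock In {\em SWAT}, 2022.

\bibitem[You94]{You94}
Neal Young.
\newblock The $k$-server dual and loose competitiveness for paging.
\newblock {\em Algorithmica}, 11(6), 1994.

\end{thebibliography}

\end{document}
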